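\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\rm}%
{\mbox{}\hfill\rule{0.5em}{0.809em}\par\medskip}

\begin{document}

\title{On Partners of Countable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are {\em independent} if neither has a homomorphism to the
other. The Partnership Theorem of Ne\v{s}et\v{r}il and Shelah states that
a countable graph $G$ is independent of some countable graph exactly when
$G$ has an odd cycle and no infinite clique. We give a one-page proof
which also names the partner: it is either a shift graph or the
comparability graph of the finite cliques of $G$. The only tool is one
application of Ramsey's theorem.
\end{abstract}

\section{Introduction and Statement of Results}

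Our graphs are undirected, loopless and have at least one vertex. Finite
graphs count as countable. A {\em homomorphism} $f: G \to G'$ is a map
$V(G) \to V(G')$ which sends adjacent vertices to adjacent vertices. We
write $G \to G'$ if there is such a map and $G \not\to G'$ if there is
none. Homomorphisms compose, so the relation $\to$ is transitive. If
$G \not\to G'$ and $G' \not\to G$, then $G$ and $G'$ are
{\em independent}, and each is a {\em partner} of the other. A
{\em clique} is a set, possibly empty, of pairwise adjacent vertices.

Which countable graphs have a countable partner? The answer is the main
result of Ne\v{s}et\v{r}il and Shelah \cite{NS}:

\begin{theorem}[Partnership Theorem]
\label{main}
Let $G$ be a countable graph. Then $i.$ holds if and only if $ii.$ does:

$i.$ Some countable graph is independent of $G$.

$ii.$ $G$ is non-bipartite and has no infinite clique.
\end{theorem}

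The proof in \cite{NS} treats finite and infinite chromatic number
separately. In the infinite case an ordinal rank yields a tree of cliques
$G^0$ with $G^0 \not\to G$. This is followed by a blown-up half graph, a
blown-up tree, and a family of trees whose nodes are replaced by finite
graphs of large chromatic number and large odd girth. A member of this
family is then selected by compactness. We know of no proof other than
the arguments of \cite{NS}.

We show that two explicit graphs suffice.

\begin{itemize}
\item The graph $C(G)$ has as vertices the finite cliques of $G$,
including $\emptyset$. Two of them are adjacent if one is a proper subset
of the other.

\item The {\em shift graph} $S_k$ has as vertices the strictly increasing
$k$-tuples of natural numbers. Its edges join $(a_0, \ldots, a_{k-1})$ to
$(a_1, \ldots, a_k)$, for all $a_0 < a_1 < \cdots < a_k$.
\end{itemize}

\begin{theorem}
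\label{explicit}
Let $G$ be a graph, of any cardinality, with no infinite clique and with
a cycle of odd length $k$. Then $S_k$ or $C(G)$ is a partner of $G$.
\end{theorem}

The plan is to check that
\[
C(G) \not\to G, \qquad G \not\to S_k, \qquad S_k \not\to C(G).
\]
If neither graph were a partner, the first two facts would force
$S_k \to G \to C(G)$, against the third.

The ingredients have a history. From \cite{NS} we keep the idea of
starting with a graph built from cliques which does not map to $G$, and
of finishing with short odd cycles. The diagonal proof that
$C(G) \not\to G$ adapts Kurepa's argument \cite{Ku} that the tree of
well-ordered subsets of an ordered set has no strictly increasing map
back to that set. It is well known that no graph is universal among those
without infinite cliques, see \cite{NS,Dz}. Shift graphs go back to
Erd\H{o}s and Hajnal \cite{EH}, and their large odd girth is classical,
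see \cite{FT}. Making a map monotone along shifts by a partition theorem
is a standard device in Nash-Williams' theory of better-quasi-orders
\cite{NW}. Pequignot \cite{Pe} applies it to homomorphisms of the shift
graph on infinite sets. Our contribution is the observation that this
device gives $S_k \not\to C(G)$. That one fact replaces all the
constructions which follow $G^0$ in the original proof, together with
the use of chromatic numbers and compactness.

Section 2 proves the first two facts. Section 3 proves the third and
deduces both theorems. Section 4 adds two remarks.

\section{Two obstructions to a homomorphism}

\begin{lemma}
\label{cliques}
If $G$ has no infinite clique, then $C(G) \not\to G$.
\end{lemma}

\begin{proof}
Let $f: C(G) \to G$ be a homomorphism. Put
\[
A_0 = \emptyset, \qquad A_{n+1} = A_n \cup \{f(A_n)\}.
\]
We check by induction that $A_n$ is a clique of size $n$, so that the
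recursion makes sense. Suppose this holds for $A_0, \ldots, A_n$. For
$i < n$ we have $A_i \subsetneq A_n$, so $f(A_n)$ is adjacent to
$f(A_i)$, and in particular differs from it. As
$A_n = \{f(A_i); i < n\}$, the set $A_{n+1}$ is a clique of size $n+1$.
Now $\bigcup_n A_n$ is an infinite clique of $G$, a contradiction.
\end{proof}

\begin{lemma}
\label{cycles}
If $G$ has a cycle of odd length $k$, then $G \not\to S_k$.
\end{lemma}

\begin{proof}
Let $k = 2r+1$ and let $f: G \to S_k$ be a homomorphism. Fix a vertex $v$
of the cycle, and let $m$ be the middle entry of the tuple $f(v)$, so
that $m$ has $r$ entries on each side. Along an edge of $S_k$ a tuple
loses its first or its last entry, and each of its other entries moves by
exactly one position. Hence $m$ survives any $r$ steps. Every vertex $u$
of the cycle is at most $r$ steps from $v$, so $m$ occurs in $f(u)$, at a
unique position $p(u)$. For adjacent vertices $u, u'$ of the cycle we
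have $|p(u) - p(u')| = 1$. Thus the parity of $p$ properly $2$-colors an
odd cycle, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{explicit}}

We use Ramsey's theorem \cite{Ra} in its usual form: {\em if the
$(k+1)$-element sets of natural numbers are colored with two colors, then
there is an infinite set all of whose $(k+1)$-element subsets have the
same color.}

\begin{lemma}
\label{key}
If $G$ has no infinite clique, then $S_k \not\to C(G)$ for every
$k \geq 1$.
\end{lemma}

\begin{proof}
Let $f: S_k \to C(G)$ be a homomorphism. For $a_0 < \cdots < a_k$, one of
the cliques $f(a_0, \ldots, a_{k-1})$ and $f(a_1, \ldots, a_k)$ is a
proper subset of the other. Color $\{a_0, \ldots, a_k\}$ according to
whether the first or the second is the smaller. Ramsey's theorem gives a
homogeneous set $m_0 < m_1 < \cdots$. The cliques
$B_i = f(m_i, \ldots, m_{i+k-1})$ then satisfy
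\[
B_0 \supsetneq B_1 \supsetneq B_2 \supsetneq \cdots
\qquad \mbox{or} \qquad
B_0 \subsetneq B_1 \subsetneq B_2 \subsetneq \cdots .
\]
The first is impossible because $B_0$ is finite. The second is impossible
because $\bigcup_i B_i$ would be an infinite clique of $G$.
\end{proof}

\begin{proof} ({\em of Theorem \ref{explicit}})
If $S_k \not\to G$, then $S_k$ is a partner of $G$ by Lemma \ref{cycles}.
If $S_k \to G$, then $G \not\to C(G)$ by Lemma \ref{key}, and so $C(G)$
is a partner of $G$ by Lemma \ref{cliques}.
\end{proof}

\begin{proof} ({\em of Theorem \ref{main}})
Assume $ii.$ Then $G$ has an odd cycle, so Theorem \ref{explicit}
applies. Both $S_k$ and $C(G)$ are countable, since a countable set has
only countably many finite subsets. This gives $i.$

Assume that $ii.$ fails, and let $G'$ be any countable graph. If $G$ has
an infinite clique, then any injection of $V(G')$ into this clique is a
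homomorphism $G' \to G$. If $G$ is bipartite, then $G \to G'$ when $G'$
has an edge, and $G' \to G$ when it has none. So $i.$ fails.
\end{proof}

\section{Concluding Remarks}

{\bf 1.}
Neither candidate in Theorem \ref{explicit} can be omitted. Let $G$ be
the disjoint union of $S_3$ and the triangle $K_3$. Keeping the first
three entries of each tuple gives $S_k \to S_3$ for every $k \geq 3$, so
none of these shift graphs is a partner of $G$. On the other hand, a
comparability graph is bipartite or contains a triangle, so it is never a
partner of $K_3$. This applies to $C(K_3)$, and equally to the trees of
cliques $K_\omega^{<\alpha>}$ of \cite{NS}. Hence a rank argument using
only those trees, such as the brief first argument for Theorem 6.1$iii.$
in the arXiv version of \cite{NS}, does not suffice for Theorem
\ref{main}.

\medskip
\noindent
{\bf 2.}
Two countable graphs which each have a countable partner need not have a
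common one, see \cite{NS}. Our lemmas do give a common partner in the
following case. Let $G_0, G_1, \ldots$ be countable graphs without
infinite cliques, and suppose that for each $n$ some shift graph maps to
$G_n$. Let $G$ be their disjoint union. Then $C(G) \not\to G_n$ by Lemma
\ref{cliques}, and $G_n \not\to C(G)$ by Lemma \ref{key}. So the
countable graph $C(G)$ is a partner of every $G_n$.

\end{document}
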